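\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Residual closures of commensurated subgroups]{A short proof that residual closures of commensurated subgroups are virtually normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a commensurated subgroup of a group $G$, and suppose that finitely many cosets of $H$ generate $G$. Caprace, Kropholler, Reid and Wesolek proved that the residual closure of $H$ is virtually normal. We prove their theorem in full by intersecting the closure with one well-chosen normal subgroup and checking on generators that the result is normal. The argument works for any filtering family of normal subgroups, so it also covers profinite and pro-$p$ closures and two known results on totally disconnected locally compact groups.
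\end{abstract}

\maketitle

This note gives a short proof of the Main Theorem of Caprace, Kropholler, Reid and Wesolek \cite{CKRW}. The idea can be seen in a special case. Suppose that $G$ has a finite generating set $X=X\inv$ and that $H$ is a subgroup with two properties:
\begin{enumerate}
\item[$\mathbf{A.}$] $H$ is \textbf{separable}: it is closed in the profinite topology of $G$.
\item[$\mathbf{B.}$] $H$ is \textbf{commensurated}: $[H:H\cap gHg\inv]<\infty$ for every $g\in G$.
\end{enumerate}
The subgroup $K:=H\cap\bigcap_{x\in X}x\inv Hx$ is separable and has finite index in $H$. Hence some normal subgroup $V$ of finite index in $G$ misses all the cosets of $K$ in $H$ other than $K$ itself. Then $V\cap H\le K$, so
\[
x(V\cap H)x\inv\le V\cap H\qquad\text{for all }x\in X.
\]
Thus $V\cap H$, which has finite index in $H$, is normal in $G$.

The general theorem drops $\mathbf{A}$ and draws the conclusion for a closure $\wt H$ of $H$. We know of two earlier proofs, both from \cite{CKRW}. The first shows by a coset argument that $\wt H$ is again commensurated, and so reduces to the case $H=\wt H$. It then enlarges the generating set to an $X$ with $HXH=XH$, and controls the intersections $\bigcap_{s\in X^n}sHs\inv$ by induction on $n$. The second, indicated in \cite[Remark~5]{CKRW}, passes to a quotient of the Belyaev completion and applies a theorem of Caprace and Monod \cite[Corollary~4.1]{CM}, which rests on a graph argument and compactness. We need no reduction, induction, completion or graph. The subgroup $K$ is formed from $H$ exactly as above, and the check on generators is made directly on $V\cap\wt H$.

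The ingredients have precedents. Formula \eqref{eq:closure} below is \cite[Lemma~1]{CKRW}, and Dedekind's law is used in a similar way in \cite[Lemma~3]{CKRW}. Our choice of $V$ is a variant of step (A) in that paper. It is also close to the proof of \cite[Proposition~2.5]{CM}, which its authors trace to Burger and Mozes \cite[Lemma~1.4.1]{BM}, and to \cite[Lemma~3.1]{RW}. In \cite{CM} and \cite{RW} a filtering family of normal subgroups is made to stabilize in a finite permutation group. Those papers also use the fact that, for a normal subgroup of a vertex-transitive group on a connected graph, a vertex stabilizer that fixes the adjacent vertices fixes the whole graph. The check on generators is the algebraic counterpart of that fact. Our contribution is to combine these ideas in one computation that applies to an arbitrary commensurated subgroup. The proof in Section~1 quotes none of these results.

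\section{The Main Theorem}

A subgroup $J$ of a group $G$ is \textbf{virtually normal} if some finite index subgroup of $J$ is normal in $G$. For $H\le G$, the \textbf{residual closure} $\wt H$ is the intersection of the virtually normal subgroups $J$ with $H\le J\le G$.

\begin{mainthm}[Caprace--Kropholler--Reid--Wesolek \cite{CKRW}]
Suppose that $H$ is a commensurated subgroup of $G$ and that finitely many cosets of $H$ generate $G$. Then the normal subgroup $N:=\bigcap_{g\in G}g\wt Hg\inv$ of $G$ satisfies
\[
[\wt H:N]<\infty,\qquad [H:N\cap H]<\infty,\qquad \wt H=NH,\qquad N=\wt{N\cap H}.
\]
\end{mainthm}

Call a non-empty family $\mc F$ of subgroups \textbf{filtering} if the intersection of any two members contains a member. We use Dedekind's law in the form $V\cap UH=U(V\cap H)$ for subgroups $U\le V$.

\begin{lem}\label{lem:key}
Let $G$ and $H$ be as in the Main Theorem, let $\mc F$ be a filtering family of normal subgroups of $G$, and put $L:=\bigcap_{W\in\mc F}WH$. Then $V\cap L$ is normal in $G$ for some $V\in\mc F$.
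\end{lem}

\begin{proof}
Take a finite set $X=X\inv$ with $G=\langle H\cup X\rangle$, and put $K:=H\cap\bigcap_{x\in X}x\inv Hx$. As $[H:K]$ is finite, only finitely many subgroups lie between $K$ and $H$. We may therefore choose $V\in\mc F$ with $H\cap VK$ minimal.

Given $W\in\mc F$, pick $U\in\mc F$ inside $V\cap W$. By minimality $H\cap VK=H\cap UK$, so $V\cap H\le UK$. Hence
\[
V\cap L\;\le\;V\cap UH\;=\;U(V\cap H)\;\le\;UK\;\le\;WK.
\]
For $x\in X$ we have $xKx\inv\le H$, and so $x(V\cap L)x\inv\le V\cap WH$. Intersecting over all $W$ gives $x(V\cap L)x\inv\le V\cap L$. Since $X=X\inv$, the set $X$ normalizes $V\cap L$. So does $H$, because $H\le L$ and $V$ is normal.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\mc F$ consist of the normal subgroups $W$ of $G$ with $[H:H\cap W]<\infty$. This family contains $G$ and is closed under finite intersections. For $W\in\mc F$ the group $WH$ is virtually normal. Conversely, if $J\ge H$ has a finite index subgroup $W$ that is normal in $G$, then $W\in\mc F$ and $WH\le J$. Thus
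\begin{equation}\label{eq:closure}
\wt H=\bigcap_{W\in\mc F}WH.
\end{equation}
Lemma~\ref{lem:key} gives $V\in\mc F$ such that $V\cap\wt H$ is normal in $G$, and hence contained in $N$. As $\wt H\le VH$, we obtain
\[
[H:N\cap H]\le[\wt H:N]\le[\wt H:V\cap\wt H]\le[VH:V]<\infty.
\]
In particular $N\in\mc F$, so $\wt H\le NH\le\wt H$.

Finally, $N$ is normal, so it contains $\wt{N\cap H}$. For the reverse inclusion, let $J\ge N\cap H$ have a finite index subgroup $W$ that is normal in $G$. Then $U:=W\cap N$ contains a finite index subgroup of $N\cap H$, so $U\in\mc F$. By \eqref{eq:closure} we have $N\le UH$, whence $N=U(N\cap H)\le J$.
\end{proof}

This completes the proof. The remaining sections record what Lemma~\ref{lem:key} gives for other families $\mc F$.

\section{Applications to subgroup separability}

A filtering family $\mc F$ of normal subgroups is a basis of identity neighborhoods for a group topology on $G$, not necessarily Hausdorff. The closure of a subgroup $H$ in this topology is $\overline H=\bigcap_{W\in\mc F}WH$. The profinite case of the next statement is \cite[Corollary~6]{CKRW}. The statement applies equally to the pro-$p$ and prosoluble topologies.

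\begin{cor}
Let $G$ and $H$ be as in the Main Theorem, and give $G$ the topology defined by a filtering family $\mc F$ of normal subgroups. Then $N:=\bigcap_{g\in G}g\overline Hg\inv$ is open in $\overline H$, and we have $\overline H=NH$ and $N=\overline{N\cap H}$. If the members of $\mc F$ have finite index in $G$, then $[\overline H:N]<\infty$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:key}, $N$ contains $V\cap\overline H$ for some $V\in\mc F$. So $N$ is open in $\overline H$, and its index there is at most $[G:V]$. Since $H$ is dense in $\overline H$, it meets every coset of $N$ in $\overline H$, and $N\cap H$ is dense in $N$. Being an intersection of closed subgroups, $N$ is closed.
\end{proof}

\section{Applications to locally compact groups}

The lemma also recovers the results on locally compact groups that lie behind \cite{CKRW}. Part (i) below is the totally disconnected case of \cite[Theorem~3.3(1)]{RW}, and part (ii) is contained in \cite[Corollary~4.1]{CM}.

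\begin{cor}[Reid--Wesolek; Caprace--Monod]
Let $G$ be a compactly generated totally disconnected locally compact group.
\begin{enumerate}[label=(\roman*)]
\item If $\mc F$ is a filtering family of closed normal subgroups with intersection $R$, then there are $V\in\mc F$ and a closed normal subgroup $M$ of $G$ such that $R\le M\le V$, with $M/R$ compact and $V/M$ discrete.
\item If the open normal subgroups of $G$ intersect trivially, then every identity neighborhood contains a compact open normal subgroup.
\end{enumerate}
\end{cor}

\begin{proof}
By van Dantzig's theorem, every identity neighborhood contains a compact open subgroup. Let $H$ be such a subgroup. It is commensurated, and finitely many of its cosets cover a compact generating set of $G$.

(i) If $g\in L:=\bigcap_{W\in\mc F}WH$, then the compact sets $H\cap Wg$, for $W\in\mc F$, have the finite intersection property. So $H$ meets $Rg$. Thus $L=RH$, which is open in $G$ and compact modulo $R$. Take $V$ from Lemma~\ref{lem:key} and put $M:=V\cap RH$.

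(ii) Apply the proof of (i) to the family of open normal subgroups. Here $R=\{1\}$, so $M=V\cap H$ is a compact open normal subgroup inside $H$.
\end{proof}

\end{document}
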